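# A short proof of the classification of irreducible $F$-holonomic modules over crystalline distribution algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huyghe and Schmidt classified the irreducible geometrically $F$-holonomic modules over the crystalline distribution algebra of a split reductive group by overconvergent $F$-isocrystals on subvarieties of the flag variety. We give a direct proof, based on a Schur lemma for morphisms with overconvergent poles. The same idea identifies the localizations of the irreducible highest weight modules, without desingularizing Schubert varieties.

**Contents.** 1. Introduction. 2. Overholonomic modules and isocrystals. 3. Intermediate extensions and classification. 4. The flag variety and highest weight modules.

## 1. Introduction

Fix a complete discrete valuation ring $\mathfrak o$ whose fraction field $K$ has characteristic zero and whose residue field $k$ is perfect of characteristic $p>0$. Consider a connected split reductive $\mathfrak o$-group $G$, with $p$-adic completion $\mathcal G$ and $K$-Lie algebra $\mathfrak g$. We write $D^\dagger(\mathcal G)$ for its crystalline distribution algebra [HS1], and $D^\dagger(\mathcal G)_{\theta_0}$ for the reduction at the trivial infinitesimal character. By [NH, HS2], coherent $D^\dagger(\mathcal G)_{\theta_0}$-modules $M$ correspond to coherent arithmetic $\mathscr D$-modules $\mathscr Loc(M)$ on the formal flag variety $\mathcal P$.

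A *geometrically $F$-holonomic* module is such an $M$ together with a Frobenius structure for which $\mathscr Loc(M)$ is holonomic. A *pair* $(Y,\mathcal E)$ consists of a connected smooth locally closed subvariety $Y$ of the special fibre $\mathcal P_s$ and an irreducible overconvergent $F$-isocrystal $\mathcal E$ on $\mathbb Y=(Y,\overline Y)$. Pairs are *equivalent* when their subvarieties have the same closure and their $F$-isocrystals become isomorphic on a common dense open subset. Let $\mathcal L(Y,\mathcal E)=v_{!+}\mathcal E$ be the intermediate extension of $\mathcal E$ to $\mathcal P$. The main result of Huyghe and Schmidt [HS, Thm. 1] reads as follows, cf. Thm. 4.1.

**Theorem 1.** *The assignment $(Y,\mathcal E)\mapsto H^0(\mathcal P,\mathcal L(Y,\mathcal E))$ is a bijection from equivalence classes of pairs to isomorphism classes of irreducible geometrically $F$-holonomic $D^\dagger(\mathcal G)_{\theta_0}$-modules.*

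The proof in [HS] draws on the structure theory of intermediate extensions of Abe and Caro [AC, 1.4]. It uses their transitivity, exactness for affine immersions, the description of the irreducible subobjects of $v^0_+\mathcal E$ and quotients of $v^0_!\mathcal E$, and the preservation of irreducibility under restriction. It also uses [AC, 1.4.9(i)], which already contains the surjectivity.

We use none of these results. Our argument rests on one observation, Lemma 3.2: *irreducible modules $\mathcal N$ and $\mathcal M$ are isomorphic as soon as there is a nonzero morphism $\mathcal N\to({}^\dagger Z)\mathcal M$, for some closed subset $Z$.* This shows both that the map is well defined and that it is onto. We never compare the intermediate extension functors of two subvarieties. Nor do we need to show that the isocrystal underlying an irreducible module is irreducible, since any irreducible subobject of it will do.

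We quote the localization theorem and the foundations listed in 2.1. These are deep, but they serve to define the map in Theorem 1, and [HS] uses them too. The classification is proved in full, including its one analytic step, generic $\mathcal O$-coherence (Prop. 2.2).

The method also gives the second main result of [HS]. For $w$ in the Weyl group, let $Y_w$ be the Bruhat cell and $L(w)$ the irreducible $\mathfrak g$-module of highest weight $-w\rho-\rho$. Put $L^\dagger(w)=D^\dagger(\mathcal G)\otimes_{U(\mathfrak g)}L(w)$. Then we have, cf. Thm. 4.3:

**Theorem 2.** *There is a canonical isomorphism $\mathscr Loc(L^\dagger(w))\simeq v_{!+}(\mathcal O_{\mathbb Y_w})$. Hence $L^\dagger(w)$ is geometrically $F$-holonomic.*

In [HS] this comes from Demazure resolutions and a comparison of duality and direct images between the generic and special fibres, with $K$ locally compact. We need neither these tools nor this hypothesis. Theorem 2 plays no part in the proof of Theorem 1.

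Several ideas below are borrowed. Arguing with subobjects and quotients supported on the boundary is classical, cf. [BBD, 1.4], [HTT, 3.4], and [AC, 1.4] in the arithmetic case. Lemma 3.2 is a variant of the uniqueness of minimal extensions. Prop. 2.2 is due to Caro [C1, 2.2], and we claim no novelty for it or for the tools in its proof. Lemma 4.2 is a finite-level form of the weight space arguments of [Sch] and [HS]. For a recent equivariant refinement, which takes the classification as an input, see [SA].

*Notations and Conventions.* We fix a uniformizer $\varpi$ and a lifting to $\mathfrak o$ of the $p^s$-power Frobenius $F$ of $k$. The sheaves $\mathscr D^\dagger$ are tensored with $\mathbb Q$. Outside 4.2, Frobenius structures are part of the data, and morphisms and subobjects of $F$-objects respect them. Theorem 1 has to be read in this way, since multiplying a Frobenius structure by $p$ changes the pair but not the underlying module. References to [HS] are to the version of May 2020. The published version also allows modules without Frobenius structure, which we do not discuss.

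## 2. Overholonomic modules and isocrystals

In sections 2 and 3, $\mathcal P$ is any smooth and proper formal $\mathfrak o$-scheme.

### 2.1. The framework

An *$F$-complex* is a bounded overholonomic complex of $\mathscr D^\dagger$-modules with Frobenius structure. An *$F$-module* is an $F$-complex concentrated in degree zero. The $F$-complexes are coherent, and are stable under truncation and extraordinary inverse image. The $F$-modules form an abelian category, with the kernels and cokernels of the underlying sheaves [C2], [AC, 1.1–1.2]. We recall four constructions.

**(R1) Poles** [AC, 1.1]. For $Z\subset\mathcal P_s$ closed, there is a functor $({}^\dagger Z)$ on $F$-complexes. It preserves distinguished triangles, commutes with restriction to open subsets, and kills complexes supported in $Z$. There is a natural morphism $\mathcal E\to({}^\dagger Z)\mathcal E$, which is an isomorphism outside $Z$. We call $\mathcal E$ *$Z$-local* if it is an isomorphism everywhere. For $Z\subset Z'$, the complex $({}^\dagger Z')\mathcal E$ is $Z$-local.

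Naturality gives
$$\operatorname{Hom}(\mathcal N,\mathcal E)=0\quad\text{if $\mathcal N$ is supported in $Z$ and $\mathcal E$ is $Z$-local.}\tag{1}$$
Also, if a morphism is an isomorphism outside $Z$, then $({}^\dagger Z)$ kills its underlying cone, and so turns it into an isomorphism.

**(R2) Closed immersions** [B3, 5.3.3]. Let $i:\mathfrak Y\to\mathcal V$ be a closed immersion of smooth formal schemes. Then $i_+$ and $i^!$ are quasi-inverse equivalences between coherent $\mathscr D^\dagger_{\mathfrak Y}$-modules and coherent $\mathscr D^\dagger_{\mathcal V}$-modules supported on $\mathfrak Y$. They are compatible with Frobenius.

**(R3) Isocrystals** [AC, 1.2.14], [C3, 2.5.10], [CT]. Let $Y\subset\mathcal P_s$ be connected, smooth and locally closed, and put
$$X=\overline Y,\qquad Z=X\setminus Y,\qquad \mathcal U=\mathcal P\setminus Z,\qquad \mathbb Y=(Y,X).$$
We use these notations whenever $Y$ is given. Call a coherent $\mathscr D^\dagger_{\mathcal U}$-module *smooth along $Y$* if it is supported on $Y$ and is locally of the form $i_+\mathcal F$, where $i$ is the immersion of a smooth lifting $\mathfrak Y$ of $Y$ and $\mathcal F$ is $\mathcal O_{\mathfrak Y,\mathbb Q}$-coherent.

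The functor $\mathrm{sp}_+$ identifies overconvergent $F$-isocrystals on $\mathbb Y$ with the $Z$-local $F$-complexes $\mathcal E$ such that $\mathcal E|_{\mathcal U}$ is a module smooth along $Y$. The functor $\mathcal E\mapsto\mathcal E|_{\mathcal U}$ corresponds to forgetting overconvergence, and is exact and faithful. Restriction to a dense open $U\subset Y$ corresponds to $({}^\dagger(X\setminus U))$.

**(R4) Intermediate extension** [AC, 1.1.10, 1.3.4]. Let $v:\mathbb Y\to(\mathcal P_s,\mathcal P_s)$ be the immersion. In the above description, $v_+\mathcal E=\mathcal E$. The functor $v^!=R\Gamma^\dagger_X\circ({}^\dagger Z)$ has a left adjoint $v_!$, whence
$$\operatorname{Hom}(v_!\mathcal E,\mathcal N)=0\quad\text{if the $F$-complex $\mathcal N$ is supported in $Z$.}\tag{2}$$
There is a canonical morphism $v_!\mathcal E\to\mathcal E$. By construction it is an isomorphism over $\mathcal U$, where $v$ is a closed immersion. One defines
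$$v_{!+}\mathcal E=\operatorname{im}(\mathcal H^0v_!\mathcal E\to\mathcal H^0\mathcal E).$$

### 2.2. Two coherence results

Let $\mathfrak Y$ be a connected smooth formal $\mathfrak o$-scheme. Recall that submodules of finite modules over an affinoid algebra are closed.

**Lemma 2.1.** *Let $\mathcal F$ be a $\mathscr D^\dagger_{\mathfrak Y}$-module which is $\mathcal O_{\mathfrak Y,\mathbb Q}$-coherent. Then every coherent $\mathscr D^\dagger_{\mathfrak Y}$-submodule $\mathcal F'$ is $\mathcal O_{\mathfrak Y,\mathbb Q}$-coherent.*

*Proof.* We may assume that $\mathfrak Y=\operatorname{Spf}A$ has coordinates and that $\mathcal F'$ is generated over $\mathscr D^\dagger_{\mathfrak Y}$ by its global sections. Since $A_{\mathbb Q}$ is noetherian, these sections span a coherent $\mathcal O_{\mathfrak Y,\mathbb Q}$-submodule $\mathcal F''\subset\mathcal F'$. It is stable under operators of finite order. Over each affine open subset it is closed in $\mathcal F$, on which $\mathscr D^\dagger_{\mathfrak Y}$ acts by convergent series of such operators [B1, 4.1]. So $\mathcal F''$ is stable under $\mathscr D^\dagger_{\mathfrak Y}$, and $\mathcal F''=\mathcal F'$. ∎

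**Proposition 2.2.** *An $F$-module $\mathcal F$ on $\mathfrak Y$ is $\mathcal O_{\mathfrak Y,\mathbb Q}$-coherent on a dense open subset.*

*Proof.* We may assume $\mathfrak Y=\operatorname{Spf}A$, with a lifting of $F$. Berthelot's Frobenius descent [B2, 4.1 and 4.5.4] provides, for large $m$, a coherent $\widehat{\mathscr D}^{(m)}_{\mathbb Q}$-module $\mathcal F_0$ such that
$$\mathcal F=\varinjlim_n\mathcal F_n,\qquad \mathcal F_n:=\widehat{\mathscr D}^{(m+ns)}_{\mathbb Q}\otimes_{\widehat{\mathscr D}^{(m)}_{\mathbb Q}}\mathcal F_0\simeq F^{*n}\mathcal F_0.$$
Choose a coherent $\widehat{\mathscr D}^{(m)}$-lattice $\mathcal N\subset\mathcal F_0$. Then $F^{*n}\mathcal N$ is a coherent $\widehat{\mathscr D}^{(m+ns)}$-lattice in $\mathcal F_n$, and so defines the Banach topology of $M_n=H^0(\mathfrak Y,\mathcal F_n)$. The maps $M_0\to M_n$ are continuous. They have dense image, because operators of finite order are dense at every level.

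The graded ring of $H^0(\mathfrak Y,\mathscr D^{(m)}/\varpi)$ for the order filtration is a commutative $A/\varpi$-algebra of finite type [B1, 2.2.5]. Apply generic freeness [E, Thm. 14.4] to the graded module of a good filtration on $\mathcal N/\varpi\mathcal N$. After shrinking $\mathfrak Y$, all graded pieces are free over $A/\varpi$. So $H^0(\mathfrak Y,\mathcal N/\varpi\mathcal N)$ is free, say on a set $I$. Being complete and torsion free, $H^0(\mathfrak Y,\mathcal N)$ is then the completion of $A^{(I)}$. The same holds for $F^{*n}\mathcal N$, since $F$ is finite locally free. Thus, for every $n$,
$$M_n\simeq c_0(I,A_{\mathbb Q}),$$
the Banach module of families tending to zero.

We claim that $I$ is finite. Lift a closed point to a surjection $A\to\mathfrak o'$, with $\mathfrak o'$ finite unramified over $\mathfrak o$ and with fraction field $K'$. The fibres
$$V_n=K'\otimes_{A_{\mathbb Q}}M_n\simeq c_0(I,K')$$
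are Banach spaces, and the maps $f_n:V_0\to V_n$ are continuous with dense image. The limit $V=\varinjlim V_n$ is the top cohomology of the extraordinary inverse image of $\mathcal F$ on $\operatorname{Spf}\mathfrak o'$. By overholonomicity, it has finite dimension.

Choose a finite-dimensional subspace $E\subset V_0$ with the same image in $V$ as $V_0$. Then $V_0$ is the union of the closed subspaces $f_n^{-1}(f_n(E))$. By Baire's theorem, one of them is $V_0$. For this $n$, the dense subspace $f_n(V_0)\subset V_n$ has finite dimension, which proves the claim.

Hence every $\mathcal F_n$ is a free $\mathcal O_{\mathfrak Y,\mathbb Q}$-module of rank $|I|$. The maps $M_0\to M_n$ have dense and closed image. So they are surjective, and then bijective by equality of ranks. Therefore $\mathcal F=\mathcal F_0$. ∎

## 3. Intermediate extensions and classification

### 3.1. Schur's lemma with poles

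Let $Z\subset\mathcal P_s$ be any closed subset.

**Lemma 3.1.** *Let $\mathcal E$ be a $Z$-local $F$-complex which is concentrated in degree zero outside $Z$. Then $\operatorname{Hom}(\mathcal N,\mathcal E)=\operatorname{Hom}(\mathcal N,\mathcal H^0\mathcal E)$ for every $F$-module $\mathcal N$. No nonzero $F$-submodule of $\mathcal H^0\mathcal E$ is supported in $Z$.*

*Proof.* The morphism $\tau_{<0}\mathcal E\to\mathcal E$ vanishes by (1), so $\mathcal E$ has no cohomology in negative degrees. This gives the first assertion. The second follows from it and (1). ∎

**Lemma 3.2.** *Let $\mathcal M$ and $\mathcal N$ be irreducible $F$-modules. If there is a nonzero morphism $\mathcal N\to({}^\dagger Z)\mathcal M$, then $\mathcal N\simeq\mathcal M$.*

*Proof.* By Lemma 3.1, $\mathcal N$ embeds in $\mathcal H=\mathcal H^0(({}^\dagger Z)\mathcal M)$ and is not supported in $Z$. The image $\mathcal M'$ of $\mathcal M\to\mathcal H$ equals $\mathcal H$ outside $Z$. Hence $\mathcal N\cap\mathcal M'\ne0$, and irreducibility gives $\mathcal N=\mathcal M'\simeq\mathcal M$. ∎

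### 3.2. The classification

**Proposition 3.3.** *Let $\mathcal E\neq0$ be an overconvergent $F$-isocrystal on $\mathbb Y$, and let $\mathcal L=v_{!+}\mathcal E$.*

(i) *The morphism $\mathcal L\to\mathcal E$ is an isomorphism over $\mathcal U$, and $\mathcal L$ has support $X$. For a dense open $U\subset Y$, the restriction of $\mathcal E$ to $(U,X)$ is $({}^\dagger(X\setminus U))\mathcal L$.*

(ii) *There is a morphism $v_!\mathcal E\to\mathcal L$ which is surjective on $\mathcal H^0$.*

(iii) *If $\mathcal E$ is irreducible, so is $\mathcal L$.*

*Proof.* (i) The morphism comes from Lemma 3.1 and is an isomorphism over $\mathcal U$ by (R4). So the support of $\mathcal L$, which is closed, contains $Y$ and lies in $Y\cup Z=X$. For the last assertion, apply $({}^\dagger(X\setminus U))$ and use (R1) and (R3).

(ii) The complex $\tau_{>0}v_!\mathcal E$ is supported in $Z$. By (2), the morphism $v_!\mathcal E\to\tau_{>0}v_!\mathcal E$ vanishes, so $v_!\mathcal E$ has no cohomology in positive degrees. Take the composite $v_!\mathcal E\to\mathcal H^0v_!\mathcal E\to\mathcal L$.

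(iii) Let $\mathcal N\subset\mathcal L$ be a nonzero $F$-submodule. Its restriction to $\mathcal U$ is nonzero by Lemma 3.1, and smooth along $Y$ by (R2) and Lemma 2.1. By (R3), $({}^\dagger Z)\mathcal N$ is a nonzero sub-$F$-isocrystal of $({}^\dagger Z)\mathcal L=\mathcal E$, and so equals $\mathcal E$. Thus $\mathcal L/\mathcal N$ is supported in $Z$. It vanishes by (ii) and (2). ∎

**Theorem 3.4.** *The assignment $(Y,\mathcal E)\mapsto\mathcal L(Y,\mathcal E)$ is a bijection from equivalence classes of pairs to isomorphism classes of irreducible $F$-modules on $\mathcal P$.*

*Proof.* Let $\mathcal L=\mathcal L(Y,\mathcal E)$ and $\mathcal L'=\mathcal L(Y',\mathcal E')$. Both are irreducible by Prop. 3.3(iii). If $\mathcal L\simeq\mathcal L'$, then Prop. 3.3(i) shows that $\overline Y=\overline{Y'}$ and that $\mathcal E$ and $\mathcal E'$ agree on $Y\cap Y'$. So the pairs are equivalent.

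Conversely, suppose that $\overline Y=\overline{Y'}=X$ and that $\mathcal E$ and $\mathcal E'$ agree on a dense open $U\subset Y\cap Y'$. With $Z'=X\setminus U$, Prop. 3.3(i) gives a morphism
$$\mathcal L'\longrightarrow({}^\dagger Z')\mathcal L'\simeq({}^\dagger Z')\mathcal L$$
which is nonzero along $U$. By Lemma 3.2, $\mathcal L'\simeq\mathcal L$. So the map is well defined and injective.

Now let $\mathcal M$ be an irreducible $F$-module, with reduced support $S$. Since $k$ is perfect, there is an affine open $\mathcal V\subset\mathcal P$ such that $Y=S\cap\mathcal V$ is nonempty, smooth and connected. Lift $Y$ to a smooth closed formal subscheme $i:\mathfrak Y\to\mathcal V$. By (R2), $\mathcal M|_{\mathcal V}=i_+\mathcal F$ for the $F$-module $\mathcal F=i^!(\mathcal M|_{\mathcal V})$. By Prop. 2.2, we may shrink $\mathcal V$ so that $\mathcal F$ is $\mathcal O_{\mathfrak Y,\mathbb Q}$-coherent.

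Put $Z'=S\setminus Y$ and $\mathcal E=({}^\dagger Z')\mathcal M$. This complex is $Z$-local, as $Z\subset Z'$. The open set $\mathcal U$ is the union of $\mathcal V$ and $\mathcal P\setminus X$. On the first, $\mathcal E=\mathcal M$. On the second, $\mathcal M$ is supported in $Z'$, so $\mathcal E=0$. By (R3), $\mathcal E$ is a nonzero overconvergent $F$-isocrystal on $\mathbb Y$.

A nonzero subobject $\mathcal E_0\subset\mathcal E$ of minimal rank is irreducible, and the composite
$$\mathcal L(Y,\mathcal E_0)\longrightarrow\mathcal E_0\longrightarrow({}^\dagger Z')\mathcal M$$
is nonzero over $\mathcal U$. By Lemma 3.2, $\mathcal M\simeq\mathcal L(Y,\mathcal E_0)$. ∎

## 4. The flag variety and highest weight modules

From now on, $\mathcal P$ is the completion of $P=G/B$, where $B$ is a Borel subgroup containing a split maximal torus $T$.

### 4.1. Localization

The localization theorem [NH, HS2] states that the $\mathcal G$-action induces an isomorphism $D^\dagger(\mathcal G)_{\theta_0}\simeq H^0(\mathcal P,\mathscr D^\dagger_{\mathcal P})$, and that
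$$H^0(\mathcal P,-)\qquad\text{and}\qquad\mathscr Loc=\mathscr D^\dagger_{\mathcal P}\otimes_{D^\dagger(\mathcal G)_{\theta_0}}(-)$$
are quasi-inverse equivalences on coherent modules. As $\mathcal P$ is projective, "holonomic" and "overholonomic" mean the same for $F$-$\mathscr D^\dagger_{\mathcal P}$-modules [C4]. Either word may therefore be used to define geometric $F$-holonomicity, as in [HS].

**Theorem 4.1.** *The modules $H^0(\mathcal P,\mathcal L(Y,\mathcal E))$ are irreducible geometrically $F$-holonomic modules, and every such module is of this form. Two of them are isomorphic if and only if the pairs are equivalent.*

*Proof.* The functor $H^0(\mathcal P,-)$ is an equivalence from $F$-modules on $\mathcal P$ to geometrically $F$-holonomic modules. Apply Theorem 3.4. ∎

This completes the proof of Theorem 1.

### 4.2. Highest weight modules

In this subsection we forget Frobenius structures. Let $N$ be the unipotent radical of $B$, and $N^-$ its opposite. Recall from [HS1] and [HS2, 2.2] that $D^\dagger(\mathcal G)=\varinjlim_m\widehat D^{(m)}(\mathcal G)_{\mathbb Q}$, where $\widehat D^{(m)}(\mathcal G)$ is the completion of a noetherian $\mathfrak o$-form
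$$D^{(m)}(G)=D^{(m)}(N^-)\otimes D^{(m)}(T)\otimes D^{(m)}(N)$$
of $U(\mathfrak g)$. The first factor has a basis of weight vectors, finitely many of each weight. The second lies in $\operatorname{Dist}(T)$.

**Lemma 4.2.** *The $D^\dagger(\mathcal G)$-module $L^\dagger(w)$ is irreducible.*

*Proof.* Let $\ell$ be a highest weight vector of $L=L(w)$. Its weight is a character of $T$, so $D^{(m)}(G)\ell=D^{(m)}(N^-)\ell$. This is a direct sum of lattices in the weight spaces $L_\nu$. By [B1, 3.2.3], the module $L_m=\widehat D^{(m)}(\mathcal G)_{\mathbb Q}\otimes_{U(\mathfrak g)}L$ is the corresponding completed direct sum of the $L_\nu$. Its submodules are closed, since it is finite over a noetherian Banach algebra.

Let $x=\sum x_\nu\in L_m$ with $x_\mu\ne0$. Let $h_1,\dots,h_r\in\operatorname{Lie}(T)$ come from a basis of the cocharacter lattice, and put
$$e_n=\prod_{i=1}^r\binom{n+h_i-\mu(h_i)}{n}\binom{n-h_i+\mu(h_i)}{n}\in U(\mathfrak g).$$
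This element acts on $L_\nu$ by an integer. The integer is $1$ for $\nu=\mu$, and is $0$ for a given $\nu\ne\mu$ once $n$ is large. Hence $e_nx\to x_\mu$. So the submodule generated by $x$ contains $x_\mu$, hence $L$, and equals $L_m$.

Thus each $L_m$ is irreducible and contains $\ell\neq0$. It follows that $L^\dagger(w)=\varinjlim L_m$ is nonzero and is generated by each of its nonzero elements. ∎

Let $c$ be the codimension of $Y_w=BwB/B$. The constant isocrystal on $\mathbb Y_w=(Y_{w,s},\overline{Y_{w,s}})$ is $\mathcal O_{\mathbb Y_w}=R\Gamma^\dagger_{Y_{w,s}}(\mathcal O_{\mathcal P,\mathbb Q})[c]$.

**Theorem 4.3.** *The $\mathscr D^\dagger_{\mathcal P}$-modules $\mathcal M=\mathscr Loc(L^\dagger(w))$ and $\mathcal L=v_{!+}(\mathcal O_{\mathbb Y_w})$ are canonically isomorphic.*

*Proof.* The open subscheme $\Omega=wN^-B/B$ is an affine space over $\mathfrak o$. In root coordinates $x_1,\dots,x_d$, the cell $Y_w\subset\Omega$ is given by $x_1=\dots=x_c=0$. Classically, $L(w)$ is the space of global sections of the minimal extension of $\mathcal O_{Y_{w,K}}$ [HTT, Prop. 12.3.2]. It is therefore a $\mathfrak g$-submodule of the global sections of the direct image, namely of
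$$C=H^c_{Y_{w,K}}(\Omega_K,\mathcal O)=K[x]\Big[\frac1{x_1\cdots x_c}\Big]\Big/\sum_{j=1}^cK[x]\Big[\frac1{x_1\cdots\widehat{x_j}\cdots x_c}\Big].$$
This is a simple module over the Weyl algebra of $\Omega_K$.

Let $Z_0$ be the divisor $\mathcal P_s\setminus\Omega_s$. For $1\le j\le c$, let $Z_j$ be the closure of $\{x_j=0\}\subset\Omega_s$. Then $R\Gamma^\dagger_{Y_{w,s}}$ is the composite of the commuting functors $({}^\dagger Z_0),R\Gamma^\dagger_{Z_1},\dots,R\Gamma^\dagger_{Z_c}$ [AC, 1.1]. The localization triangles of these divisors give
$$\mathcal C:=\mathcal H^0\mathcal O_{\mathbb Y_w}=\mathcal O_{\mathcal P,\mathbb Q}({}^\dagger Z_0\cup\dots\cup Z_c)\Big/\sum_{j=1}^c\mathcal O_{\mathcal P,\mathbb Q}({}^\dagger Z_0\cup\dots\cup\widehat{Z_j}\cup\dots\cup Z_c).$$
Algebraic functions are overconvergent, so there is a natural map $C\to H^0(\mathcal P,\mathcal C)$ commuting with algebraic differential operators. Its restriction to $L(w)$ induces a morphism $\psi:\mathcal M\to\mathcal C$.

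Over the Weyl algebra, $L(w)$ generates $C$, and in particular the class of $1/(x_1\cdots x_c)$. This class generates $\mathcal C$ over $\mathscr D^\dagger$ outside $Z_0$ [B0, 4.3.2]. Hence $\psi$ is surjective outside $Z_0$, and so is nonzero. By Lemma 4.2 and localization, $\mathcal M$ is irreducible among coherent modules. Thus $\psi$ is injective.

The coherent submodules $\mathcal M$ and $\mathcal L$ of $\mathcal C$ both equal $\mathcal C$ outside $Z_0$. As in Lemma 3.2, their intersection is nonzero. So $\mathcal M\subset\mathcal L$, and $\mathcal Q=\mathcal L/\mathcal M$ is coherent and supported in $Z_0$.

It remains to check (2) for $\mathcal Q$, which is not yet known to be an $F$-module. By the definition of $v_!$, we have $v_!\mathcal O_{\mathbb Y_w}=\mathbb D\mathcal E'$, where $\mathbb D$ is the $\mathscr D^\dagger_{\mathcal P}$-linear dual and $\mathcal E'=R\Gamma^\dagger_{Y_{w,s}}\mathbb D\mathcal O_{\mathbb Y_w}$ is $Z_0$-local. As $Z_0$ is a divisor, $({}^\dagger Z_0)$ is an extension of scalars, and it kills every coherent complex supported in $Z_0$ [B1, 4.3.12]. So (1) holds for such complexes. Biduality for coherent complexes [V] now gives
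$$\operatorname{Hom}(v_!\mathcal O_{\mathbb Y_w},\mathcal Q)=\operatorname{Hom}(\mathbb D\mathcal Q,\mathcal E')=0.$$
By Prop. 3.3(ii), $\mathcal Q=0$. ∎

Since $\mathcal L$ is an $F$-module, Theorem 2 follows.

## References

[AC] T. Abe, D. Caro, *Theory of weights in $p$-adic cohomology*, Amer. J. Math. 140 (2018).

[BBD] A. Beilinson, J. Bernstein, P. Deligne, *Faisceaux pervers*, Astérisque 100 (1982).

[B0] P. Berthelot, *Cohomologie rigide et théorie des $\mathscr D$-modules*, in: $p$-adic analysis (Trento, 1989), Lecture Notes in Math. 1454, Springer, 1990.

[B1] P. Berthelot, *$\mathscr D$-modules arithmétiques I. Opérateurs différentiels de niveau fini*, Ann. Sci. École Norm. Sup. 29 (1996).

[B2] P. Berthelot, *$\mathscr D$-modules arithmétiques II. Descente par Frobenius*, Mém. Soc. Math. France 81 (2000).

[B3] P. Berthelot, *Introduction à la théorie arithmétique des $\mathscr D$-modules*, Astérisque 279 (2002).

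[C1] D. Caro, *Fonctions $L$ associées aux $\mathscr D$-modules arithmétiques. Cas des courbes*, Compos. Math. 142 (2006).

[C2] D. Caro, *$\mathscr D$-modules arithmétiques surholonomes*, Ann. Sci. École Norm. Sup. 42 (2009).

[C3] D. Caro, *$\mathscr D$-modules arithmétiques associés aux isocristaux surconvergents. Cas lisse*, Bull. Soc. Math. France 137 (2009).

[C4] D. Caro, *Stabilité de l'holonomie sur les variétés quasi-projectives*, Compos. Math. 147 (2011).

[CT] D. Caro, N. Tsuzuki, *Overholonomicity of overconvergent $F$-isocrystals over smooth varieties*, Ann. of Math. 176 (2012).

[E] D. Eisenbud, *Commutative algebra with a view toward algebraic geometry*, Grad. Texts in Math. 150, Springer, 1995.

[HTT] R. Hotta, K. Takeuchi, T. Tanisaki, *$D$-modules, perverse sheaves, and representation theory*, Progr. Math. 236, Birkhäuser, 2008.

[HS] C. Huyghe, T. Schmidt, *Intermediate extensions and crystalline distribution algebras*, arXiv:2005.05231 (May 2020); revised version in Doc. Math. 26 (2021), 2005–2059.

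[HS1] C. Huyghe, T. Schmidt, *Algèbres de distributions et $\mathscr D$-modules arithmétiques*, Rend. Semin. Mat. Univ. Padova 139 (2018).

[HS2] C. Huyghe, T. Schmidt, *$\mathscr D$-modules arithmétiques sur la variété de drapeaux*, J. Reine Angew. Math. 754 (2019).

[NH] C. Noot-Huyghe, *Un théorème de Beilinson–Bernstein pour les $\mathscr D$-modules arithmétiques*, Bull. Soc. Math. France 137 (2009).

[SA] A. Sarrazola-Alzate, *Arithmetic Kashiwara regularity and orbit classification for filtered strongly equivariant $\mathscr D^\dagger$-modules*, arXiv:2606.05547 (2026).

[Sch] T. Schmidt, *Verma modules over $p$-adic Arens–Michael envelopes of reductive Lie algebras*, J. Algebra 390 (2013).

[V] A. Virrion, *Dualité locale et holonomie pour les $\mathscr D$-modules arithmétiques*, Bull. Soc. Math. France 128 (2000).
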